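\documentclass[preprint,aps,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\PP}{{\sf P}}
\newcommand{\QQ}{{\sf Q}}

\begin{document}

\title{Monopole damping and bulk viscosity of a weakly coupled
two-dimensional Fermi gas at arbitrary degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dissipative effects of the scale anomaly in a two
dimensional Fermi gas at leading order in $1/\ell$, where $\ell=\log(T/E_B)$
and $E_B$ is the two-body binding energy, and to all orders in the fugacity
$z$. We show that the damping of the monopole mode in a harmonic trap is not
governed by bulk viscosity. The running of the mean field distorts the scaling
flow and gives $\Gamma/\omega_0\sim N^{-1/2}\ell^{-2}$, which exceeds the bulk
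viscous rate by a factor of order $\ell^2$. Here $N$ is the number of atoms and
$\omega_0$ is the trap frequency. The coefficient is a monotonic function of
the collision rate. We bound it from below in the collisionless regime and
find its exact asymptotic form in the hydrodynamic regime. We also obtain the
bulk viscosity for all $z$. In the degenerate normal phase it is
$\zeta=\frac{4\pi}{3}n\,\ell^{-4}(T/T_F)^2\log(2.81\,T_F/T)$, where $n$ is the
density and $T_F$ is the Fermi temperature.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

A scale invariant gas in an isotropic harmonic trap has an undamped monopole
mode at twice the trap frequency \cite{Pitaevskii:1997}. For fermions with a
zero range interaction in two dimensions the symmetry is broken only by the
logarithmic running of the coupling. The shift $\delta\omega$ and the damping
rate $\Gamma$ of the mode are therefore probes of a quantum anomaly. The mode
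has been studied in several experiments
\cite{Vogt:2011,Holten:2018,Peppler:2018}, and the shift has been related to
the equation of state in \cite{Hofmann:2012,Taylor:2012,Mulkerin:2018}.

Less is known about dissipation. Chafin and Sch\"afer \cite{Chafin:2013} used
kinetic theory in the limit $z\ll1$, $\ell\equiv\log(T/E_B)\gg1$. They found
the bulk viscosity $\zeta=z^2/(2\pi\lambda^2\ell^4)$, where $\lambda$ is the
thermal wave length. From its trap average they obtained
$\Gamma/\omega_0\sim N^{-1/2}\ell^{-4}$. The virial expansion of the Kubo
formula later gave a viscosity larger by a factor $4\pi^2$
\cite{Nishida:2019,Enss:2019,Hofmann:2020}. Fujii and Nishida traced the
discrepancy to the quasi-particle approximation \cite{Fujii:2020}, and Fujii
and Enss showed that the two results describe distinct contributions which
must be added \cite{Fujii:2023}. All of these two dimensional results require
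$z\ll1$, whereas the experiment \cite{Vogt:2011} has $z\simeq5$ at the center
of the trap. Monopole damping has continued to be viewed as a probe of $\zeta$,
both for Fermi gases \cite{Enss:2019} and for classical gases
\cite{Garcia:2024}.

We keep $\ell\gg1$, remove the restriction on $z$, and obtain two main results.
The first is that the damping rate scales as $N^{-1/2}\ell^{-2}$. The anomaly
makes the flow deviate from a pure dilatation by an amount of order
$\ell^{-2}$. The shear viscosity and the thermal conductivity are of order
$\ell^2$, so this deviation dissipates more energy than the bulk viscosity
does. We establish this from the Boltzmann equation in the trap, without
assuming hydrodynamics or truncating a moment expansion. The second result is
the complete $O(\ell^{-4})$ bulk viscosity at any $z$. We evaluate it
analytically at high and at low temperature.

We work within weak coupling perturbation theory and the kinetic equation that
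follows from it. The limit $\ell\to\infty$ is always taken first, at fixed $z$.
Pairing is then absent. The contribution of bound dimers, which dominates if
$z\to0$ at fixed $T/E_B$ \cite{Fujii:2023}, has a weight
$(E_B/T)^2=e^{-2\ell}$ and drops out as well.

Sect.~\ref{sec_qp} collects the quasi-particle energy and the properties of
the collision term. In Sect.~\ref{sec_freq} we derive an equation for the
complex mode frequency. We compute the bulk viscosity in
Sect.~\ref{sec_bulk} and the damping rate in Sect.~\ref{sec_damp}. Open
problems are discussed in Sect.~\ref{sec_out}.

\section{Quasi-particle properties and collisions}
\label{sec_qp}

\subsection{Running coupling and self energy}

The two-body amplitude is ${\cal A}(E)=-(4\pi/m)[\log(E/E_B)-i\pi]^{-1}$ with
$E_B=1/(ma^2)$. The coupling at the thermal scale and its beta function are
\be
 g=-\frac{4\pi}{m\ell}\,,\qquad
 \beta_g=a\frac{\partial g}{\partial a}=\frac{8\pi}{m\ell^2}\,.
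\ee
Let $H_0(a)$ be the Hamiltonian without the trap. The integrated trace of the
stress tensor is $2H_0+{\cal O}$, where \cite{Hofmann:2012}
\be
\label{O_def}
 {\cal O}=a\frac{\partial H_0}{\partial a}
 =\beta_g\int d^2r\,n_\uparrow n_\downarrow+O(\ell^{-3})\,.
\ee
We write $\epsilon=p^2/(2m)$, $\int_p=\int d^2p/(2\pi)^2$ and
$\lambda^2=2\pi/(mT)$. The Fermi function is $f$, and $\bar f=1-f$. To second
order the quasi-particle energy is $E_p=\epsilon+gn/2+\Sigma_2$, where
$\Sigma_2(p_1)$ is $g^2$ times the principal value integral of
$[f_2(1-f_3-f_4)+f_3f_4]/(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)$. After
renormalizing the vacuum term and relabeling momenta this becomes
\bea
\label{Sigma2}
 \Sigma_2(p_1)&=&\frac{mg^2}{4\pi}\int_{p_2}f_2
 \log\frac{|\vec p_1-\vec p_2|^2}{4mT}
 +mg^2\int_{p_2}\int_{p_3}f_2f_3\,M\,,\\
 M&=&{\rm P.V.}\,\frac{1}{(\vec p_1-\vec p_3)\cdot(\vec p_2-\vec p_3)}
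 +\mbox{cyclic}\,.\nonumber
\eea

\subsection{Collision term}

We consider spin symmetric perturbations $\delta f=f\bar f\phi/T$ and define
$\langle\phi,\psi\rangle=\frac2T\int_pf\bar f\phi^*\psi$. The linearized
collision operator $C$ is given by
\bea
\label{C_def}
 \langle\phi,C\phi\rangle&=&\frac{1}{2T}\int dR\,
   |\phi_1+\phi_2-\phi_3-\phi_4|^2\,,\\
 \int dR&=&g^2\int_{p_1\ldots p_4}(2\pi)^3
  \delta^2(\vec p_1+\vec p_2-\vec p_3-\vec p_4)\,
  \delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,
  f_1f_2\bar f_3\bar f_4\,.\nonumber
\eea
The quantity $R=\int dR$ is the number of collisions per unit area and time.
We denote the projector on the zero modes $1,\vec p,\epsilon$ by $\PP$, and
set $\QQ=1-\PP$.

For $z\ll1$ every atom collides at the same rate
$\nu=mg^2n/4=4\pi zT/\ell^2$. This is a gas of Maxwell molecules, which can be
diagonalized by a standard method \cite{Ernst:1981}. Consider
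$e_k(\vec p)=\exp(\vec k\cdot\vec p-mTk^2/2)$ and a collision with deflection
angle $\vartheta$. The Maxwell average of $e_k(\vec p_3)$ over $\vec p_2$ is
$e_{k'}(\vec p_1)$, where $\vec k'$ is $\vec k$ rotated by $\vartheta/2$ and
shortened by $\cos(\vartheta/2)$. Expanding in $\vec k$ and averaging over
$\vartheta$ gives the eigenfunctions $p^lL^l_j(\epsilon/T)e^{\pm il\theta}$,
where $L_j^l$ is a Laguerre polynomial. The eigenvalues are $\nu\gamma_{jl}$,
with $\gamma_{00}=0$ and otherwise
\be
\label{eigen}
 \gamma_{jl}=1-2^{1-2j-l}\binom{2j+l}{j}\,.
\ee
The shear eigenvalue $\gamma_{02}=1/2$ reproduces
$\eta=\ell^2/(\pi\lambda^2)$ \cite{Schafer:2012,Bruun:2012}. The smallest
non-zero eigenvalues are $\gamma_{20}=\gamma_{11}=1/4$.

For general $z$ we have $f=ze^{-\epsilon/T}\bar f$ and
$(1+z)^{-1}\le\bar f\le1$. The form (\ref{C_def}) therefore lies between
$(1+z)^{-4}$ and $1$ times its Maxwell counterpart. Since
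$f\bar f\le ze^{-\epsilon/T}$ it follows that
\be
\label{gap}
 \langle\phi,C\phi\rangle\ge\frac{\nu}{4(1+z)^4}
 \langle\QQ\phi,\QQ\phi\rangle\,,\qquad \nu\equiv\frac{4\pi zT}{\ell^2}\,.
\ee

\section{Frequency shift of the monopole mode}
\label{sec_freq}

The trapped gas has $H=H_0(a)+\omega_0^2I$ with $I=\frac m2\sum_ir_i^2$. We go
to a frame that expands with a scale factor $b(t)$ \cite{Pitaevskii:1997}, in
which the expansion appears as a time dependent scattering length
\cite{Fujii:2018}. The substitution
$\Psi=b^{-N}e^{iI\dot b/b}\tilde\Psi(\vec r_i/b,\tau)$ with $d\tau=dt/b^2$
gives
\be
 \tilde H=H_0(a/b)+\Omega^2I\,,\qquad \Omega^2=b^3(\ddot b+\omega_0^2b)\,.
\ee
We choose $b$ so that $\langle I\rangle$ in the new frame keeps its
equilibrium value $I_0$. For a small oscillation, $b=1+s$ with
$s\propto e^{-i\omega t}$, we have $\delta\Omega^2=(4\omega_0^2-\omega^2)s$ and
\be
\label{F_def}
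 \delta\tilde H=-s{\cal F}\,,\qquad
 {\cal F}={\cal O}+(\omega^2-4\omega_0^2)I\,.
\ee
We insert this into the virial identity
$d^2\langle I\rangle/d\tau^2=2\langle\tilde H\rangle-4\Omega^2\langle I\rangle
+\langle{\cal O}\rangle$, whose left hand side now vanishes. Let ${\cal O}_0$
and ${\cal O}_1$ be the equilibrium values of ${\cal O}$ and
$a\,\partial{\cal O}/\partial a$, and let $\chi(\omega)$ be the retarded
response function of ${\cal F}$. To first order
$\delta\langle\tilde H\rangle=-s{\cal O}_0+\delta\Omega^2I_0$. Because
$\delta\langle I\rangle=0$ we also have
$\delta\langle{\cal O}\rangle=s(\chi-{\cal O}_1)$. The result is
\be
\label{mode}
 \omega^2=4\omega_0^2+\frac{2{\cal O}_0+{\cal O}_1-\chi(\omega)}{2I_0}\,.
\ee
Here ${\cal O}_0$ is of order $\ell^{-2}$. The combination ${\cal O}_1-\chi$
is of order $\ell^{-3}$ provided $\chi$ has no pole at $2\omega_0$, which we
verify in Sect.~\ref{sec_damp}. Writing $\omega=2\omega_0+\delta\omega-i\Gamma$
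we get
\be
\label{shift_damp}
 \delta\omega=\frac{{\cal O}_0}{4\omega_0I_0}\,,\qquad
 \Gamma=\frac{1}{4I_0}\,\frac{{\rm Im}\,\chi(2\omega_0)}{2\omega_0}\,.
\ee

For a trapped gas $z$ denotes the central fugacity. The density is
$n=(mT/\pi)\log(1+ze^{-u})$ with $u=m\omega_0^2r^2/(2T)$. In terms of
$F_k=-{\rm Li}_k(-z)$ and the trap Fermi temperature $T_F=\sqrt N\omega_0$ we
have $(T_F/T)^2=2F_2$ and $I_0=2T^3F_3/\omega_0^4$. Using
${\cal O}_0=\frac14\beta_g\int d^2r\,n^2$ we find
\be
\label{shift}
 \frac{\delta\omega}{\omega_0}=\frac{\Delta(z)}{\ell^2}\,,\qquad
 \Delta(z)=\frac{1}{2F_3}\int_0^z\frac{dx}{x}\,\log^2(1+x)\,.
\ee
This agrees with the hydrodynamic formula of \cite{Taylor:2012}, but it does
not require local equilibrium. For $z\ll1$ we recover the result $\Delta=z/4$
of \cite{Chafin:2013}, and $\Delta\to1$ for $z\to\infty$.

\section{Bulk viscosity}
\label{sec_bulk}

\subsection{Pair and quasi-particle contributions}

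In this section the gas is homogeneous. The Kubo formula gives $T\zeta$ as the
integral over positive times of the correlation function, per unit area, of
${\cal O}/2$ with its projection on particle number and energy removed
\cite{Fujii:2020}. As in the fugacity expansion \cite{Fujii:2023}, there are
two leading contributions.

First, ${\cal O}/2$ creates two particles and two holes with amplitude
$\beta_g/2$. The corresponding correlator is integrable in time even in the
free gas. Its integral over all times is $R$ with $g$ replaced by $\beta_g/2$.
Since $(\beta_g/2g)^2=\ell^{-2}$, it contributes $R/(2T\ell^2)$ to $\zeta$.

Second, ${\cal O}/2$ overlaps with the occupation numbers, which relax only on
the time scale $C^{-1}\sim\ell^2$. By equ.~(\ref{O_def}) the overlap is
$\frac12a\,\partial E_p/\partial a=\partial E_p/\partial\ell$. The Hartree term
is independent of $p$ and is projected out. What remains is of order
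$\ell^{-3}$, and it is promoted to leading order by the long relaxation time.
Any further interaction vertex costs a power of $1/\ell$. Hence, for all $z$,
\be
\label{zeta}
 \zeta=\frac{R}{2T\ell^2}+\langle X,C^{-1}X\rangle\,,\qquad
 X=-\frac{2}{\ell}\,\QQ\Sigma_2\,,
\ee
up to relative corrections of order $1/\ell$. Both terms scale as $\ell^{-4}$.

\subsection{High temperature}

For $z\ll1$ we have $R=\nu z/\lambda^2$, and only the first term in
equ.~(\ref{Sigma2}) survives. The angular average of
$\log|\vec p_1-\vec p_2|^2$ is $\log\max(p_1^2,p_2^2)$. With $x=\epsilon/T$
this gives
\be
 \Sigma_2=\frac{2zT}{\ell^2}\int_0^1\frac{dv}{v}\,(1-e^{-vx})+{\rm const}\,.
\ee
Using $\int_0^\infty dx\,e^{-(1+v)x}L^0_j(x)=v^j/(1+v)^{j+1}$ we obtain
$X=4zT\ell^{-3}\sum_{j\ge2}L_j^0(x)/(j2^j)$. Equ.~(\ref{eigen}) then yields
\be
\label{zeta_high}
 \zeta=\frac{c_\zeta z^2}{\lambda^2\ell^4}\,,\qquad
 c_\zeta=2\pi+\frac8\pi\sum_{j=2}^\infty
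 \frac{1}{j^2\left[4^j-2\binom{2j}{j}\right]}\simeq6.456\,.
\ee
This provides two checks. The term $2\pi$ is the result of
\cite{Nishida:2019,Enss:2019}, and the $j=2$ term is the coefficient
$1/(2\pi)$ of \cite{Chafin:2013}. The full series is the exact solution of the
Chapman-Enskog problem.

\subsection{Low temperature}

We now take $T\ll E_F=k_F^2/(2m)=\pi n/m$. The angular average of
$(2\pi)^2\delta^2(\sum\pm\vec p_i)$ is \cite{Watson}
\be
 {\cal K}=\int d^2r\prod_{i=1}^4J_0(p_ir)=\frac{2}{\pi A_>}\,
 K\!\left(\frac{A_<}{A_>}\right)\,.
\ee
Here $K$ is the complete elliptic integral as a function of its modulus, and
$A_>,A_<$ are the larger and the smaller of $A_1,A_2$, defined by
$A_1^2=p_1p_2p_3p_4$ and $16A_2^2=\prod_i(p_1+p_2+p_3+p_4-2p_i)$. The
difference factorizes,
\be
 16|A_1^2-A_2^2|=\Big(\sum_ip_i\Big)\,|p_1+p_2-p_3-p_4|\,
 |p_1-p_2+p_3-p_4|\,|p_1-p_2-p_3+p_4|\,.
\ee
Let $\omega_3=\epsilon_1-\epsilon_3$ and $\omega_4=\epsilon_1-\epsilon_4$. On
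the energy shell and near the Fermi surface the last three factors are
$k_F|\omega_3\omega_4|/(4E_F^2)$, $k_F|\omega_4|/E_F$ and $k_F|\omega_3|/E_F$.
With $K(k)\simeq\log(4/\sqrt{1-k^2})$ we get
\be
\label{K_low}
 {\cal K}\simeq\frac{1}{\pi mE_F}
 \log\frac{16E_F^2}{|\omega_3\omega_4|}\,.
\ee
The two logarithms contribute equally to $R$. At fixed $\omega_3=xT$ the
integral of the Fermi factors over $\epsilon_1$ and $\epsilon_2$ is
$T^2x^2/[4\sinh^2(x/2)]$. Therefore
\be
 R=\frac{4mT^3}{\pi^2\ell^2E_F}\int_{-\infty}^\infty
 \frac{x^2\,dx}{4\sinh^2(x/2)}\,\log\frac{4E_F}{|x|T}
 =\frac{8mT^3}{3\ell^2E_F}\,\log\frac{c_0E_F}{T}\,.
\ee
In the last step we differentiated
$\int_0^\infty dx\,x^k/[4\sinh^2(x/2)]=k!\,\zeta_R(k)$ at $k=2$, where
$\zeta_R$ is the Riemann zeta function. This gives
$c_0=4\exp[\gamma_E-\frac32-\zeta_R'(2)/\zeta_R(2)]\simeq2.81$, where
$\gamma_E$ is Euler's constant.

It remains to estimate the second term in equ.~(\ref{zeta}). To leading
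logarithmic accuracy the kernel (\ref{K_low}) is constant. On isotropic
functions $C$ is then $R/(mT)$ times the dimensionless collision operator of
Fermi liquid theory. This operator has the zero modes $1,\epsilon$ and a gap
of order one \cite{Sykes:1970}. In App.~\ref{app_sigma} we show that
$\langle X,X\rangle=O(mT^4/(\ell^6E_F^2))$. The quasi-particle term is thus at
most of order $mT^2/[\ell^4E_F\log(E_F/T)]$, and
\be
\label{zeta_low}
 \frac{\zeta}{n}=\frac{4\pi}{3\ell^4}\left(\frac{T}{E_F}\right)^2
 \left[\log\frac{c_0E_F}{T}+O\left(\frac{1}{\log(E_F/T)}\right)\right]\,.
\ee
A calculation based on quasi-particle kinetics alone would miss the leading
term by at least two powers of the logarithm.

\section{Damping of the monopole mode}
\label{sec_damp}

\subsection{Boltzmann equation in the expanding frame}

The collision rate in the trap is characterized by
\be
 \kappa=\frac{4\pi T}{\ell^2\omega_0}
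 =\frac{4\pi\sqrt N}{\ell^2}\,\frac{T}{T_F}\,.
\ee
We take $\ell\to\infty$ at fixed $z$ and $\kappa$. Small and large $\kappa$
correspond to the collisionless and hydrodynamic regimes. In this limit the
mean field $gn\sim T/\ell$ is negligible in the streaming term. It is still
large compared to $\omega_0\sim T/\ell^2$, so the oscillator levels are not
resolved and the semiclassical Boltzmann equation applies.

The effects computed in Sect.~\ref{sec_bulk} contribute to
${\rm Im}\,\chi/\omega$ at order $N\ell^{-4}$. In the trap there is a larger
term, because the Hartree part of ${\cal O}$ now depends on position and is no
longer conserved. By equ.~(\ref{O_def}), (\ref{F_def}) and (\ref{shift_damp})
the leading one-body part of ${\cal F}$ is the potential
\be
\label{S_def}
 U=\frac{\beta_gn}{2}+\frac{{\cal O}_0Tu}{\omega_0^2I_0}
 =4T\,\frac{\delta\omega}{\omega_0}\,S\,,\qquad
 S=u+2n\,\frac{\int du\,un}{\int du\,n^2}\,.
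\ee
We write $\delta f=f\bar f(sU+\phi)/T$ and let $D$ be the derivative along the
oscillator trajectories. The Boltzmann equation becomes
$(-i\omega+D+C)\phi=i\omega sU$, so that
\be
\label{chi_B}
 \chi=\int d^2r\,\Big[\langle U,U\rangle
 +i\omega\langle U,(-i\omega+D+C)^{-1}U\rangle\Big]\,.
\ee
The resulting ${\rm Im}\,\chi/\omega$ is of order
$NT/(\ell^4\omega_0)\sim N\ell^{-2}$.

From here on we measure energy, time, momentum and position in units of $T$,
$1/\omega_0$, $\sqrt{mT}$ and $\sqrt{T/(m\omega_0^2)}$. Let
$w=\vec r\cdot\vec p$ and let $\theta$ be the angle between $\vec r$ and
$\vec p$. Then
\be
\label{D_def}
 Du=w\,,\qquad D\epsilon=-w\,,\qquad Dw=2\epsilon-2u\,.
\ee
We rescale $C\to\kappa C$, so that in the dilute region the eigenvalues of $C$
are $ze^{-u}\gamma_{jl}$. With respect to
$(\phi,\psi)=\int du\,d\epsilon\,\frac{d\theta}{2\pi}f\bar f\phi^*\psi$ the
operator $A=D-2i$ is anti-hermitian. Combining equ.~(\ref{shift_damp}),
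(\ref{shift}) and (\ref{chi_B}) we obtain
\be
\label{Gamma}
 \frac{\Gamma}{\omega_0}=\frac{\Delta(z)^2}{4\pi F_3}\,\frac{T_F}{T}\,
 \frac{\Phi(\kappa,z)}{\sqrt N\,\ell^2}\,,\qquad
 \Phi=4\kappa\,{\rm Re}\,(S,GS)\,,
\ee
where $G=(A+\kappa C)^{-1}$. The retarded prescription adds an infinitesimal
positive constant to $C$.

The undamped mode of the scale invariant gas is $Z=u-\epsilon-iw$, which
satisfies $AZ=CZ=0$. It is not driven by $S$. Indeed,
$(Z,S)\propto\int du\,unS'$, and this vanishes by equ.~(\ref{S_def}) because
$\int du\,unn'=-\frac12\int du\,n^2$.

\subsection{Variational bounds}

We now show that $\Phi$ is neither zero nor infinite. We use a pair of
variational principles of the kind known from advection-diffusion problems
\cite{Fannjiang:1994}. The hermitian part of $G$ is
$\kappa G^\dagger CG=(\kappa C+\kappa^{-1}A^\dagger C^{-1}A)^{-1}$. Hence
\be
\label{lower}
 \frac{\Phi}{4}=\sup_\phi\Big[2\,{\rm Re}\,(S,\phi)-(\phi,C\phi)
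 -\kappa^{-2}(A\phi,C^{-1}A\phi)\Big]\,.
\ee
For any $\psi$ we can write $S=A\psi+J$, so that
$(S,\phi)=-(\psi,A\phi)+(J,\phi)$. Applying the Cauchy-Schwarz inequality to
both terms gives
\be
\label{upper}
 \frac{\Phi}{4}\le\kappa^2(\psi,C\psi)+(J,C^{-1}J)\,,\qquad J=S-A\psi\,.
\ee
Useful trial functions must satisfy $\PP A\phi=0$ and $\PP J=0$ at every
point.

Equ.~(\ref{lower}) shows that $\Phi$ is a non-decreasing function of $\kappa$.
Trial functions of the form $\phi=Z\,k(E)$ with $E=u+\epsilon$ obey $A\phi=0$.
After optimizing their normalization they give the bound
$\Phi\ge4|(S,\phi)|^2/(\phi,C\phi)$, which is independent of $\kappa$. The
overlap is
\be
 (S,Zk)=\int dE\,f\bar f\,k(E)\int_0^Edu\,(2u-E)S(u)\,.
\ee
The second derivative of the inner integral with respect to $E$ is $ES'(E)$,
which is not identically zero. For every $z$, therefore, $\Phi$ is bounded
below by a positive constant.

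The bound is simple for $z\ll1$, where $S=u+4e^{-u}$. Take
$\phi=ZE=u^2-\epsilon^2-iEw$. Then
$\QQ\phi=-2L_2^0(\epsilon)-i(\epsilon-2)w$. Both terms have eigenvalue $1/4$,
and their Maxwell mean squares are $4$ and $4u$. We find
\bea
 (S,\phi)&=&z\int du\,e^{-u}(u+4e^{-u})(u^2-2)=z\,,\nonumber\\
 (\phi,C\phi)&=&z^2\int du\,e^{-2u}(1+u)=\frac{3z^2}{4}\,.
\eea
Thus $\Phi\ge16/3$ for all $\kappa$. With $z=(T_F/T)^2/2$ the high temperature
damping rate is
\be
\label{Gamma_high}
 \frac{\Gamma}{\omega_0}=\frac{\Phi}{128\pi\sqrt N\,\ell^2}
 \left(\frac{T_F}{T}\right)^3
 \ge\frac{1}{24\pi\sqrt N\,\ell^2}\left(\frac{T_F}{T}\right)^3\,.
\ee

\subsection{Hydrodynamic regime}
\label{sec_hydro}

We return to general $z$ and first solve the Euler equations. Define the
dimensionless density $n=\int d\epsilon\,f$ and pressure
$P=\int d\epsilon\,\epsilon f$, so that $P'=-n$. The moments of $f\bar f$ with
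$1,\epsilon,\epsilon^2$ are $-n',n,2P$. Let $e=2P/n$. The shear and heat flux
moments
\be
 \sigma=\epsilon\cos2\theta\,,\qquad q=(\epsilon-e)w
\ee
are annihilated by $\PP$, and $w^2=2u(\epsilon+\sigma)$. For a local
equilibrium perturbation $h=h_0(u)+h_1(u)\epsilon+h_2(u)w$,
equ.~(\ref{D_def}) gives
\bea
\label{Ah}
 Ah&=&-2(ih_0+uh_2)+2\left[(uh_2)'-ih_1\right]\epsilon
 +\left[h_0'-h_1+eh_1'-2ih_2\right]w\nonumber\\
 &&\mbox{}+y\,\sigma+h_1'\,q\,,
\eea
where $y=2uh_2'$ is the shear of the flow. Consider the equation
$\PP Ah=S_0+S_1\epsilon+S_2w$ with given functions $S_i(u)$. Its first two
components give $h_0=i(uh_2+S_0/2)$ and $h_1=-i[(uh_2)'-S_1/2]$. The third
component and the temperature gradient are then
\be
\label{Euler}
 (Puy)'=\frac{nu}{2}\left(S_0'-S_1+eS_1'+2iS_2\right)\,,\qquad
 h_1'=\frac i2\left[S_1'-\frac{(uy)'}{u}\right]\,.
\ee
After a partial integration, the integral of the right hand side of the first
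equation is $\frac12(Z,S_0+S_1\epsilon+S_2w)$. If it vanishes there is a
solution that is regular at $u=0$ and polynomially bounded at infinity.

We call the solution for the source (\ref{S_def}) $h^S$. It has
\be
\label{y_S}
 y_S=-\frac{1}{2Pu}\int_u^\infty d\bar u\,\bar u\,nS'
 \;\simeq\;-\frac12-\frac{1}{2u}\,,\qquad
 (h_1^S)'\simeq\frac{i}{4u}\,,
\ee
where the asymptotic forms hold up to terms exponentially small in $u$. As a
check, consider the Euler equation for a radial displacement $\vec\xi$ in the
laboratory frame. In physical units it reads
$\partial_u(\rho c_s^2\,\vec\nabla\cdot\vec\xi)+(\omega/\omega_0)^2nT\xi/r=0$,
with $\rho c_s^2=2P+\beta_gn^2/8$. Expanding around $\xi/r=s$ gives
$r\partial_r(\xi/r)=-4s(\delta\omega/\omega_0)y_S$, in agreement with
equ.~(\ref{S_def}). The anomaly thus shears the flow, and the shear does not
decay at large distance.

Inserting $\psi=h^S$ into equ.~(\ref{upper}) gives the Navier-Stokes
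dissipation due to shear viscosity and heat conduction. At large $u$ its
integrand is $y_S^2/\gamma_{02}+4u|(h_1^S)'|^2/\gamma_{11}=\frac12+O(1/u)$, so
the integral diverges. Such divergences are usually handled by cutting off the
cloud where collisions become rare \cite{Kavoulakis:1998}. In
App.~\ref{app_log} we instead construct admissible trial functions for both
bounds. They show that for every fixed $z$
\be
\label{Phi_hydro}
 \Phi=2\log\kappa+O\big(\sqrt{\log\kappa}\big)\,,\qquad\kappa\to\infty\,.
\ee
The damping rate in the hydrodynamic regime is therefore
\be
\label{Gamma_hydro}
 \frac{\Gamma}{\omega_0}\simeq\frac{\Delta(z)^2}{2\pi F_3}\,\frac{T_F}{T}\,
 \frac{\log\kappa}{\sqrt N\,\ell^2}\,.
\ee
By monotonicity $\Phi$ is finite for all $\kappa$. With $\psi$ and $J$ from
App.~\ref{app_log} we can also write
$(S,GS)=-(\psi,S)+\kappa(\psi,CGS)+(J,GS)$. The last two terms are bounded by
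the Cauchy-Schwarz inequality, since $(GS,CGS)=\Phi/(4\kappa^2)$. Hence
$\chi(2\omega_0)$ is finite, as assumed in Sect.~\ref{sec_freq}.

Finally, we compare with the damping due to bulk viscosity, for which
${\rm Im}\,\chi/\omega=4\int d^2r\,\zeta$. At high temperature
equ.~(\ref{shift_damp}) and (\ref{zeta_high}) give
\be
\label{ratio}
 \frac{\Gamma_\zeta}{\omega_0}=\frac{c_\zeta}{8\sqrt N\,\ell^4}
 \left(\frac{T_F}{T}\right)^3\,,\qquad
 \frac{\Gamma}{\Gamma_\zeta}=\frac{\Phi\,\ell^2}{16\pi c_\zeta}
 \ge\frac{\ell^2}{61}\,.
\ee
If the leading order expressions are taken at face value, the mean field
mechanism is the larger one for $\ell\ge8$.

\section{Outlook}
\label{sec_out}

At weak coupling the monopole damping rate is given by equ.~(\ref{Gamma}). It
is of order $N^{-1/2}\ell^{-2}$ for any degeneracy and any collision rate, with
the explicit forms (\ref{Gamma_high}) and (\ref{Gamma_hydro}). The bulk
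viscosity is given by equ.~(\ref{zeta}), with the limits (\ref{zeta_high}) and
(\ref{zeta_low}), and affects the damping only at relative order $\ell^{-2}$.
Monopole damping in this regime is therefore not a measurement of $\zeta$.
Modulating the scattering length of a homogeneous gas \cite{Fujii:2018} avoids
the problem, because the Hartree term is then conserved.

Several questions remain. We have not obtained $\Phi$ in closed form at
intermediate $\kappa$, although equ.~(\ref{lower}) and (\ref{upper}) can be
used to bracket it. For moderate $\ell$ the two mechanisms in
equ.~(\ref{ratio}) are comparable, and a quantitative comparison with
experiment will require the $1/\ell$ corrections. It would also be useful to
apply the same method to the three dimensional gas near unitarity, where the
scale breaking part of the mean field is inhomogeneous as well.

\begin{appendix}

\section{Self energy at low temperature}
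\label{app_sigma}

We show that, with $\xi=\epsilon-\mu$,
\be
\label{Sigma_est}
 \Sigma_2=c_1+c_2\,\xi+O\!\left(\frac{\xi^2+T^2}{\ell^2E_F}\right)\,,
\ee
where $c_{1,2}$ do not depend on $p$. The projector $\QQ$ removes the first two
terms, and the estimate of $\langle X,X\rangle$ used in Sect.~\ref{sec_bulk}
follows.

Write each Fermi function in equ.~(\ref{Sigma2}) as an average over filled
Fermi seas, $f(\epsilon)=\int d\mu'\,[-f'(\mu')]\,\Theta(\mu'-\epsilon)$. The
weight decays exponentially for $|\mu'-\mu|\gg T$. It is therefore enough to
consider filled seas, and to show that the non-linear part is
$O(\delta^2/E_F)$, where $\delta\ll E_F$ is the largest difference between
$\epsilon$ and the Fermi energies.

The first term of equ.~(\ref{Sigma2}) is proportional to
$\int_0^{\mu'}d\epsilon_2\log\max(\epsilon,\epsilon_2)$, up to a constant. Its
derivative with respect to $\epsilon$ is
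$\min(1,\mu'/\epsilon)=1+O(\delta/E_F)$, as required.

The second term is a function $B(\epsilon,\mu_2,\mu_3)$ which is homogeneous
of degree one and symmetric in $\mu_2,\mu_3$. It suffices to show that
$\partial B/\partial\mu_2$ is constant up to $O(\delta/E_F)$. This derivative
is proportional to $\int_{p_3<k}d^2p_3\,M$, averaged over the angle $\theta$
between $\vec p_1$ and $\vec p_2$. Here $p_2^2=2m\mu_2$ and $k^2=2m\mu_3$.

The first denominator in $M$ is $|\vec p_3-\vec c\,|^2-\rho^2$, with
$\vec c=(\vec p_1+\vec p_2)/2$ and $\rho=|\vec p_1-\vec p_2|/2$. The average of
this term over the direction of $\vec p_3$ is
${\rm sgn}(p_3^2+c^2-\rho^2)[(p_3^2-\rho^2-c^2)^2-4\rho^2c^2]^{-1/2}$ where the
root is real, and zero elsewhere. The region $p_3<|\rho-c|$ gives a
contribution that is odd under $\vec p_2\to-\vec p_2$ and averages to zero. The
region $\rho+c<p_3<k$, if it is not empty, gives
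\be
 \pi\,{\rm arccosh}\frac{2k^2-p_1^2-p_2^2}{4\rho c}\,.
\ee
Since $4\rho c\ge2p_1p_2|\sin\theta|$, its average over $\theta$ is
$O(\delta/E_F)$.

For the other two terms in $M$ let $\vec d=\vec p_2-\vec p_1$ and
$x_i=\vec p_i\cdot\vec d/d$. Integrating first perpendicular and then parallel
to $\vec d$ we get
\be
 2\pi-\frac{2\pi}{d}\left[W(x_2)-W(x_1)\right]\,,\qquad
 W(x)={\rm sgn}(x)\,{\rm Re}\sqrt{x^2-k^2}\,.
\ee
Let $x_\perp$ be the common component of $\vec p_{1,2}$ perpendicular to
$\vec d$, so that $x_i^2=p_i^2-x_\perp^2$. From
$\theta=|\arccos(x_\perp/p_1)\pm\arccos(x_\perp/p_2)|$ we obtain
$|d\theta|/d=dx_\perp/|x_1x_2|$. Both $W(x_i)$ and the range of $x_\perp$ on
which it is non-zero are $O(\sqrt{m\delta})$, and $|x_i|\simeq k_F$ in that
range. The average is therefore $2\pi+O(\delta/E_F)$. This establishes
equ.~(\ref{Sigma_est}).

\section{Asymptotic behavior of $\Phi$}
\label{app_log}

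We keep $z$ fixed. At large $u$ the Maxwell values of all local quantities are
accurate up to relative corrections $O(e^{-u})$. By equ.~(\ref{gap}), for
$\PP J=0$ the integrand of $(J,C^{-1}J)$ with respect to $u$ is bounded by a
constant times the local mean square of $J$.

\subsection{Lower bound}

Let $x=c(u)/P$, where $c$ is smooth, equals one for $2\le u\le u_c-1$, and
vanishes outside $1<u<u_c$. Equ.~(\ref{D_def}) gives
$D\sigma=-w+(\epsilon-\sigma)w/u$, and $\PP(w\sigma)=Pw/n$. Therefore
\be
 \PP A(x\sigma)=\frac{(Pux)'}{nu}\,w\,.
\ee
We set $\phi=x\sigma+h$ and choose $h$ such that $\PP A\phi=0$. By
equ.~(\ref{Euler}) this is achieved with $y=-ix$. Then $A\phi$ vanishes outside
the support of $c$ and is $O(\sqrt u\,e^u)$ on it, so
$(A\phi,C^{-1}A\phi)=O(u_ce^{2u_c})$.

Next, we use $S=Ah^S-y_S\sigma-(h_1^S)'q$ and
$(Ah^S,\phi)=-(h^S,A\phi)=0$. The local norm squared of $\sigma$ is $P$. We
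find
\be
 (S,\phi)=-\int du\,c\,y_S\ge\frac{u_c}{2}-O(1)\,,\qquad
 (\phi,C\phi)=\frac{u_c}{2}+O(1)\,.
\ee
For $u_c=\log\kappa-\frac12\log\log\kappa$ the last term in
equ.~(\ref{lower}) is $O(1)$. We conclude that
$\Phi\ge2\log\kappa-\log\log\kappa-O(1)$.

\subsection{Upper bound}

We write $O_*(u^{-k})$ for a polynomial of fixed degree in the radial and
tangential components of $\vec p$ whose coefficients have $j$-th derivatives of
order $u^{-k-j/2}$. The projectors $\PP,\QQ$ preserve this class, and $w$ and
$q$ are $O_*(u^{1/2})$. When equ.~(\ref{Euler}) is integrated from infinity,
$y(u)$ is an exponentially weighted average of the source over points beyond
$u$, and derivatives of $y$ can be moved onto the source. Hence
\be
\label{lemma}
 S_0,S_1,S_2=O_*(u^{-k})\quad\Longrightarrow\quad
 \QQ Ah=y\sigma+h_1'q=O_*(u^{-k})\,.
\ee

We first construct an approximate solution of the collisionless equation. Let
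\be
 v=\frac Zu-1=O_*(u^{-1/2})\,,\qquad
 \Lambda=\log u+v-\frac{v^2}{2}+\frac{v^3}{3}-\frac{v^4}{4}\,.
\ee
Since $AZ=0$ and $Dv=(1+v)(2i-w/u)$, we have
$A(Z\Lambda)=2iZ-Zv^4(2i-w/u)$. Moreover $AZ^*=-4iZ^*$ and $AE=-2iE$. The
function
\be
 Y=\frac{Z\Lambda}{8i}+\frac{iZ^*}{16}+\frac{iE}{4}
\ee
therefore satisfies $AY=u+O_*(u^{-1})=S+O_*(u^{-1})$. The terms $Z\log u$ and
$uv$ are annihilated by $\QQ$, and
$uv^2/2=-\epsilon-\sigma+O_*(u^{-1/2})$. Thus
$\QQ Y=i\sigma/8+O_*(u^{-1/2})$.

Now set $u_c=\log\kappa$, and let $c(u)$ rise smoothly from zero at $u_c$ to
one at $u_c+\sqrt{u_c}$. Then $c=O_*(1)$ uniformly in $\kappa$. We take
\be
 \psi=\psi_1+h\,,\qquad\psi_1=c\,\QQ Y\,,\qquad
 \PP Ah=\PP(S-A\psi_1)\,.
\ee
The equation for $h$ is solvable because $(Z,S)=0$ and
$(Z,A\psi_1)=-(AZ,\psi_1)=0$. It ensures that $\PP J=0$. There are three
regions.

(i) For $u<u_c$ we integrate equ.~(\ref{Euler}) from the origin and find
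$J=-y_S\sigma-(h_1^S)'q$. By Sect.~\ref{sec_hydro} this region contributes
$u_c/2+O(\log u_c)$ to $(J,C^{-1}J)$.

(ii) For all $u>u_c$ we have $A\psi_1=-icw/8+O_*(1)$. Therefore $\QQ A\psi_1$
and the coefficients of $1,\epsilon,w$ in $\PP A\psi_1$ are $O_*(1)$. Applying
equ.~(\ref{lemma}) to $h-h^S$ gives $J=O_*(1)$. The region
$u_c<u<u_c+\sqrt{u_c}$ thus contributes $O(\sqrt{u_c})$.

(iii) For $u>u_c+\sqrt{u_c}$ we have $\psi=Y+\tilde h$ with
$\tilde h=h-\PP Y$. This function is polynomially bounded and satisfies
$\PP A\tilde h=\PP(S-AY)=O_*(u^{-1})$. By equ.~(\ref{lemma}),
$J=\QQ(S-AY)-\QQ A\tilde h=O_*(u^{-1})$. This region contributes $O(1/u_c)$.

Finally, $\kappa^2(\psi,C\psi)=\kappa^2(\psi_1,C\psi_1)
=O(\kappa^2e^{-2u_c})=O(1)$. Equ.~(\ref{upper}) gives
$\Phi\le2\log\kappa+O(\sqrt{\log\kappa})$. Together with the lower bound this
establishes equ.~(\ref{Phi_hydro}).

\end{appendix}

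\end{document}
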